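# Measuring topological entropy with the fluctuations of a many-particle quantum system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Growing quantum fluctuations are a standard signature of chaos in driven Bose-Einstein condensates, but an unstable fixed point of an integrable system produces them too. Here, we give a fluctuation measurement that separates the two cases for large atom number $N$. We prove that the mean absolute difference between two identically prepared shots grows at exactly the topological entropy $h$ of the classical limit. Every higher moment, including the variance, gives false positives. The proof rests on a two-sided comparison of quantum and classical fluctuations that holds for all $N$ and all times. It also shows that classical ensembles reproduce the measured histograms, for most preparations, up to the time $2\ln N/(3h)$. For single preparations, we prove that the variance follows the local Lyapunov exponent up to the saturation time scale.

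---

A periodically driven two-component Bose-Einstein condensate has a mixed classical phase space, which its small quantum uncertainty can resolve. Tomkovič *et al.* [1] used this to observe the Poincaré-Birkhoff scenario. They found enhanced variances near hyperbolic orbits and in the chaotic region, in agreement with classical ensemble simulations. Later numerical work supported such simulations [2] and linked collective spin fluctuations to Lyapunov exponents [3]. However, exponential growth of variances and out-of-time-order correlators also occurs without chaos, because of saddle points [4]. Near integrability, the growth rate mixes saddle and Lyapunov exponents [5]. Logarithms and higher powers of commutators [6,7], as well as entropies of measurement sequences [8], give finer information but require more than a single final readout.

Rigorous results cover a limited range of times. With $\hbar_{\rm eff}=2/N$, the Gaussian approximation along an orbit with exponent $\lambda$ holds up to $\ln N/(6\lambda)$ [9]. Descriptions of the state that reach $\ln N/(2\lambda)$ exist [10], with proofs for hyperbolic fixed points and normally hyperbolic trapped sets [11,12]. General Egorov theorems hold up to times of order $\ln N/\lambda_{\max}$, where $\lambda_{\max}$ is the largest expansion rate anywhere in phase space [13].

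In this letter, we turn the fluctuation analysis of Ref. [1] into a necessary and sufficient test for chaos that also measures its strength. The test uses only the preparation and readout pulses of that experiment. To our knowledge, neither this test nor the all-time comparison behind it has been established before. Our results are theoretical, and their proofs are in the Supplemental Material.

The condensate is a spin of length $N/2$. With $d=N+1$, and time in units of the inverse Rabi frequency, its Hamiltonian is

$$\hat H(t)=\frac{\Lambda}{d}\hat J_z^2+\mathbf B(t)\cdot\hat{\mathbf J},\qquad \mathbf B=\big(-1-A\sin[\omega(t+t_0)],\,0,\,\epsilon\big),\tag{1}$$

where $\Lambda\ge0$. The observables are the components of $\hat{\mathbf r}=2\hat{\mathbf J}/N$. The classical limit is the flow $\Phi_{t,s}$, from time $s$ to time $t$, of

$$\dot{\mathbf r}=(\mathbf B+\Lambda z\,\mathbf e_z)\times\mathbf r,\qquad \mathbf r=(x,y,z).\tag{2}$$

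It preserves the normalized area $\mu$ on the unit sphere. Let $h$ be the topological entropy of the stroboscopic map, divided by the driving period. By Katok's theorem, $h>0$ exactly when an iterate of this map has a Smale horseshoe [14]. This is what we mean by chaos. We also set $\lambda_{\max}=\lim_{t\to\infty}t^{-1}\ln\sup_{\mathbf r}\|D\Phi_{t,0}\|$. Throughout, $\eta>0$ is arbitrarily small. Constants may depend on $\eta$ and the other fixed parameters, but never on $N$ or $t$.

The measurement consists of three steps:

1. Draw a point $\mathbf r$ from $\mu$ and an axis $\mathbf e$ uniformly from $\{\mathbf e_x,\mathbf e_y,\mathbf e_z\}$.
2. Prepare the coherent spin state $|\mathbf r\rangle$, evolve it from time $0$ to $t$, and measure $\mathbf e\cdot\hat{\mathbf r}$. Call the outcome $\zeta$.
3. Repeat step 2 once with the same $\mathbf r$ and $\mathbf e$, obtaining $\zeta'$.

The signal is the average $S(t)=\mathbb E|\zeta-\zeta'|$. We compare it with the classical mean stretching

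$$\ell(t,s)=\frac13\sum_{\mathbf e}\int|\nabla(\mathbf e\cdot\Phi_{t,s})|\,d\mu .$$

It is a classical theorem that $\ell(t,0)=e^{ht+o(t)}$ [15,16].

**Result 1 (entropy law).** *For all $N$ and all $t\ge0$,*

$$S(t)\le C\,N^{-1/2}e^{(h+\eta)t}.\tag{3}$$

*Let $c>0$ satisfy $2c\lambda_{\max}<1$, and let $0<\gamma<\min(\frac1{12},\frac12-c\lambda_{\max})$. Then, uniformly for $0\le t\le c\ln N$,*

$$S(t)=\frac{2\,\ell(t,0)}{\sqrt{\pi N}}\,\big[1+O(N^{-\gamma})\big].\tag{4}$$

*In particular,*

$$h=\lim_{N\to\infty}\frac{\ln\big[\sqrt N\,S(c\ln N)\big]}{c\ln N}.\tag{5}$$

A chaotic system therefore exceeds the shot noise by a power of $N$ after a logarithmic time. A non-chaotic system stays at $S\le N^{-1/2+o(1)}$ up to any fixed multiple of $\ln N$, however unstable its saddles are. Since $|\zeta-\zeta'|\le2$, a single pair has variance at most $2S$. In the window of Eq. (4), a relative statistical error $\alpha$ thus requires $O(\sqrt N/\alpha^2)$ pairs.

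The test resolves the onset of chaos in the bifurcated regime $\Lambda>\Lambda_{\rm cr}=(1+|\epsilon|^{2/3})^{3/2}$, where the undriven system has a saddle [1]. For $A=0$ the flow is integrable and $h=0$. We evaluate the Melnikov function in closed form, following the approach of Ref. [17]. For every detuning and every $\omega>0$, it gives $h>0$ for all sufficiently small $A\ne0$. The rate in Eq. (5) thus becomes positive as soon as the drive is switched on.

The variance cannot make this distinction. For $A=0$, $\Lambda>\Lambda_{\rm cr}$ and $1<q\le2$, there are $c,c'>0$ such that, for large $N$,

$$\max_{t\le c\ln N}\mathbb E|\zeta-\zeta'|^q\ \ge\ \frac{c'}{\sqrt N\,\ln^3N}.\tag{6}$$

This exceeds the shot-noise value $N^{-q/2}$ by a power of $N$, although there is no chaos. By Jensen's inequality, moments with $q>2$ do so too. Hence $q=1$ is the largest moment free of false positives.

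These statements follow from a comparison that survives the Ehrenfest time. Let $W_q^{\rm qu}(t,s)=(\mathbb E|\zeta-\zeta'|^q)^{1/2}$ for preparation at time $s$ and readout at time $t$. For its classical counterpart $W_q^{\rm cl}(t,s)$, draw two points with joint density $d\,|\langle\mathbf r|\mathbf r'\rangle|^2$ relative to $\mu\times\mu$. Then use $\mathbf e\cdot\Phi_{t,s}(\mathbf r)$ and $\mathbf e\cdot\Phi_{t,s}(\mathbf r')$ as the two outcomes.

**Result 2 (all times).** *For all $N$, all $s\le t$ and $0<q\le2$,*

$$W_q^{\rm qu}(t,s)\le W_q^{\rm cl}(t,s)+\frac{3\Lambda}{2}\int_s^tW_q^{\rm cl}(t,\tau)\,d\tau+C_qN^{-q/3},\tag{7}$$

*where $C_q$ depends only on $q$. The same inequality holds with "qu" and "cl" exchanged.*

No exponential factor appears, and the last term is asymptotically smaller than the initial value $W_q\sim N^{-q/4}$. For large $N$, the quantum and classical values, maximized over $s\in[0,t]$, therefore agree within a factor linear in $t$.

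The same method controls the full histograms. Let $P^{\rm qu}_{\mathbf r}$ be the cumulative distribution of $\zeta$ for a given preparation and axis. Let $P^{\rm cl}_{\mathbf r}$ be the prediction of a classical ensemble of the kind used in Ref. [1]. We take it to start as a spherical Gaussian (heat kernel) around $\mathbf r$, with variance $1/d$ per direction.

**Result 3 (histograms).** *For all $N$, all $t\ge0$ and each of the three axes,*

$$\int d\mu(\mathbf r)\int_{-1}^1\big[P^{\rm qu}_{\mathbf r}(\zeta)-P^{\rm cl}_{\mathbf r}(\zeta)\big]^2d\zeta\ \le\ C\,N^{-2/3}e^{(h+\eta)t}.\tag{8}$$

Thus, at any time $t\le c\ln N$ with $ch<2/3$, the classical histogram is accurate for all but a vanishing fraction of preparations. Admitting these exceptions replaces the rate $\lambda_{\max}$ of uniform Egorov theorems by $h\le\lambda_{\max}$. The gain is unbounded at the onset of chaos. For $\Lambda>\Lambda_{\rm cr}$ and $A\to0$, the saddle keeps $\lambda_{\max}$ away from zero, while $h\to0$ by upper semicontinuity of the entropy of $C^\infty$ maps [15].

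Finally, we consider the variance for a single preparation $\mathbf r_0$, as measured in Ref. [1]. Let $G(t)=D\Phi_{t,0}(\mathbf r_0)$, viewed as a map from the tangent plane to $\mathbb R^3$. We say that $\mathbf r_0$ has exponent $\lambda\ge0$ if this plane has a basis $\mathbf v_\pm$ with $t^{-1}\ln|G(t)\mathbf v_\pm|\to\pm\lambda$. Every periodic orbit has an exponent, and so does almost every point by Oseledets' theorem [18].

**Result 4 (single preparations).** *Let $\mathbf r_0$ have exponent $\lambda$, let $c>0$, and let $0<\gamma<\frac12-c\lambda$. Uniformly for $0\le t\le c\ln N$, the symmetrized covariance matrix of $\hat{\mathbf r}$ obeys*

$$N\,{\rm Cov}(t)=G(t)G(t)^{\mathsf T}+O\big(N^{-\gamma}\|G(t)\|^2\big),\tag{9}$$

*with a constant that depends on $\mathbf r_0$.*

This window is three times that of the Gaussian approximation, and no uniform hyperbolicity is assumed. The factor is optimal, since for $2c\lambda>1$ Eq. (9) would give variances above one. On an elliptic Poincaré-Birkhoff orbit, the normalized variance stays bounded up to any fixed multiple of $\ln N$. On a hyperbolic orbit, and at almost every other point, its growth rate is $2\lambda$.

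In conclusion, repeated shots at one preparation measure local instability, while pairs of shots at random preparations measure topological entropy. The results concern the ideal two-mode model without atom loss, and our constants are too large to guarantee accuracy at $N\approx700$. We do not determine whether $h>0$ at the particular amplitudes used in Ref. [1]. Positive entropy also does not by itself imply a chaotic sea of positive area. Including particle loss in Eq. (7) is the natural next step towards an experiment.

---

# Supplemental Material

### Multipole representation

We give operators the norm $\|O\|^2={\rm tr}(O^\dagger O)/d$ and functions the norm of $L^2(\mu)$. Let $Y_{lm}$ be orthonormal spherical harmonics. The orthonormal tensor operators $T_{lm}$, $l\le N$, satisfy [19]

$$\langle\mathbf r|T_{lm}|\mathbf r\rangle=\sqrt{\beta_l}\,Y_{lm}(\mathbf r),\qquad \beta_l=\prod_{i=1}^l\frac{d-i}{d+i}\le e^{-l(l+1)/d}.\tag{S1}$$

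The numbers $\beta_l$ vanish for $l\ge d$. They are also the eigenvalues of the kernel $d\,|\langle\mathbf r|\mathbf r'\rangle|^2$. We identify $T_{lm}$ with $Y_{lm}$, which embeds the operators isometrically in $L^2(\mu)$.

Put $a_{lm}=\sqrt{(l^2-m^2)/(4l^2-1)}$. The Legendre recurrences read

$$zY_{lm}=a_{l+1,m}Y_{l+1,m}+a_{lm}Y_{l-1,m},$$
$$(1-z^2)\partial_zY_{lm}=-l\,a_{l+1,m}Y_{l+1,m}+(l+1)a_{lm}Y_{l-1,m}.$$

Multiplication by $z$, denoted $Z^{\rm cl}$, thus couples the degrees $l-1$ and $l$ with amplitude $a_{lm}$.

Differentiating the binomial amplitudes of a coherent state gives $(1-z^2)\partial_z|\mathbf r\rangle=(\hat J_z-Nz/2)|\mathbf r\rangle$. Hence the anticommutator obeys

$$\langle\mathbf r|\{\hat J_z,O\}|\mathbf r\rangle=[Nz+(1-z^2)\partial_z]\langle\mathbf r|O|\mathbf r\rangle .$$

The operator in square brackets has amplitude $(d-l)a_{lm}$ for $l-1\to l$ and $(d+l)a_{lm}$ for $l\to l-1$. By Eq. (S1), $Z^{\rm qu}=\{\hat J_z,\cdot\}/d$ therefore has amplitude $g_la_{lm}$ in both directions, where

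$$g_l=\sqrt{1-l^2/d^2}\quad(l\le d),\qquad g_l=0\quad(l>d).$$

These matrix elements were used by Yin and Lucas to bound operator growth [20].

Since $i[\hat J_z^2,O]=\{\hat J_z,i[\hat J_z,O]\}$, the Heisenberg and Liouville generators are

$$X^{\rm qu}=X_{\mathbf B}+\Lambda Z^{\rm qu}\partial_\varphi,\qquad X^{\rm cl}=X_{\mathbf B}+\Lambda Z^{\rm cl}\partial_\varphi .$$

Here $\partial_\varphi Y_{lm}=imY_{lm}$, and the common rotation generator $X_{\mathbf B}$ preserves $l$. Both evolutions are unitary on $L^2(\mu)$.

### Comparison of the two evolutions

We insert a smoothing operator between the two evolutions, in the spirit of commutator estimates for transport equations [21]. Let $L=d^{2/3}$, and let $w$ and $p$ multiply the degree $l$ by

$$w_l=\min(1,l/L),\qquad p_l=1-w_l .$$

On the link between $l-1$ and $l$, the two entries of $Z^{\rm qu}p-pZ^{\rm cl}$ are $a_{lm}$ times

$$g_lp_{l-1}-p_l=g_l(p_{l-1}-p_l)-(1-g_l)p_l,$$
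$$g_lp_l-p_{l-1}=-(p_{l-1}-p_l)-(1-g_l)p_l .$$

Both expressions vanish for $l-1\ge L$. Otherwise we use $1-g_l\le l^2/d^2=l^2/L^3$ and $l^2p_l\le4L^2/27$. This bounds their moduli by $31/(27L)<1.15/L$. As $a_{lm}\le1/\sqrt3$, every $F\in L^2(\mu)$ satisfies

$$\|(Z^{\rm qu}p-pZ^{\rm cl})F\|\le\frac2L\|F\|.\tag{S2}$$

A link with $m\neq0$ has $|m|\le l-1$ and $a_{lm}\le\frac12$. The entries of $X^{\rm qu}p-pX^{\rm cl}$ on it are thus at most $1.15\,\Lambda w_{l-1}/2$, and $w_{l-1}\le w_l$. The raising part maps distinct basis vectors to orthogonal vectors, and so does the lowering part. Adding the two gives

$$\|(X^{\rm qu}p-pX^{\rm cl})F\|\le1.15\,\Lambda\,\|wF\|.\tag{S3}$$

Exchanging "qu" and "cl" only swaps the two entries on each link and changes their signs. So Eqs. (S2) and (S3) hold after this exchange as well.

Fix the readout time $t$ and the axis $\mathbf e$. With $U(t,s)$ the quantum propagator, define for real $k$

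$$O_k(s)=U(t,s)^\dagger e^{ik\mathbf e\cdot\hat{\mathbf r}}\,U(t,s),\qquad b_k(s)=e^{ik\mathbf e\cdot\Phi_{t,s}} .$$

Consider first $s=t$, where rotational covariance lets us take $\mathbf e=\mathbf e_z$. Then $e^{2ik\hat J_z/d}=e^{ikZ^{\rm qu}}1$ and $e^{ikz}=e^{ikZ^{\rm cl}}1$, with $p1=1$. Duhamel's formula in $k$ and Eq. (S2) give $\|e^{2ik\hat J_z/d}-pe^{ikz}\|\le2|k|/L$. Replacing $d$ by $N$ in the exponent costs at most $|k|/d\le|k|/L$. Since $O_k$ and $b_k$ have norm one,

$$\|O_k(t)-pb_k(t)\|\le\delta_k:=\min(2,\,3|k|/L).$$

For $s<t$ we have $\partial_sO_k=-X^{\rm qu}O_k$ and $\partial_sb_k=-X^{\rm cl}b_k$, so that

$$\partial_s(O_k-pb_k)=-X^{\rm qu}(O_k-pb_k)-(X^{\rm qu}p-pX^{\rm cl})b_k .$$

Unitarity and Eq. (S3) yield

$$\|O_k(s)-pb_k(s)\|\le\delta_k+1.15\,\Lambda\int_s^t\|wb_k(\tau)\|\,d\tau .\tag{S4}$$

The same steps prove Eq. (S4) with $O$ and $b$ exchanged.

### Moments

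We now prove Result 2. Let $F_l$ be the degree-$l$ component of $F$, and define the seminorm

$$[F]^2=\sum_l(1-\beta_l)\|F_l\|^2 .$$

By Eq. (S1),

$$[O_k]^2=1-\int|\langle\mathbf r|O_k|\mathbf r\rangle|^2d\mu=\mathbb E\big(1-\cos k(\zeta-\zeta')\big).$$

Since the classical pair kernel has eigenvalues $\beta_l$, $[b_k]^2$ is the same expectation for the classical pair.

Clearly $[pF]\le[F]\le\|F\|$. Moreover, $L^2\ge d$ gives $1-\beta_l\ge1-e^{-l^2/L^2}\ge(1-e^{-1})w_l^2$, and therefore

$$\|wF\|\le1.26\,[F].\tag{S5}$$

Combining $[O_k]\le[pb_k]+\|O_k-pb_k\|$ with Eqs. (S4) and (S5), we obtain

$$[O_k(s)]\le[b_k(s)]+\frac{3\Lambda}2\int_s^t[b_k(\tau)]\,d\tau+\delta_k ,\tag{S6}$$

and likewise with $O$ and $b$ exchanged.

For $0<q<2$ we use the standard representation [22]

$$|u|^q=\kappa_q\int_{\mathbb R}\frac{1-\cos ku}{|k|^{1+q}}\,dk,\qquad\kappa_1=\frac1\pi .$$

Take the $L^2$ norm of Eq. (S6) with respect to $\kappa_q|k|^{-1-q}dk$ and the random axis. The seminorms become $W_q^{\rm qu}$ and $W_q^{\rm cl}$. By scaling, $\delta_k$ becomes $C_qL^{-q/2}$, with $C_1^2=24/\pi<9$. Minkowski's inequality then gives Eq. (7) and its converse. For $q=2$, multiply Eq. (S6) by $\sqrt2/|k|$, let $k\to0$, and take the $L^2$ norm over the axis.

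### Entropy law

Kozlovski's theorem [16] states that a $C^\infty$ map $f$ of a compact Riemannian manifold has topological entropy

$$\lim_{n\to\infty}\frac1n\ln\int\|(Df^n)^\wedge\|\,d\mu ,$$

where $\wedge$ denotes the induced map on the full exterior algebra. For an area-preserving surface map, this norm equals $\|Df^n\|$. Now $\Phi_{t,s}$ is an iterate of the stroboscopic map, composed with two flows lasting less than one period. Also, $\|D\Phi\|\le\sum_{\mathbf e}|\nabla(\mathbf e\cdot\Phi)|\le3\|D\Phi\|$. Hence

$$C^{-1}e^{(h-\eta)(t-s)}\le\ell(t,s)\le Ce^{(h+\eta)(t-s)} .\tag{S7}$$

We first evaluate the classical signal $S^{\rm cl}=(W_1^{\rm cl})^2$. The point $\mathbf r'$ is reached from $\mathbf r$ along a geodesic of uniformly random direction. Its length $\theta$ is independent of the starting point and direction, with ${\rm Prob}(\theta>a)=\cos^{2d}(a/2)\le e^{-da^2/4}$. Thus

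$$\mathbb E\theta=\sqrt\pi\,\frac{\Gamma(d+\frac12)}{\Gamma(d+1)}\le\sqrt{\frac\pi d},\qquad\mathbb E\theta^2\le\frac4d ,$$

and the first inequality is an equality up to a factor $1+O(1/d)$.

Let $u=\mathbf e\cdot\Phi_{t,s}$. The geodesic flow preserves the uniform measure on unit tangent vectors, and $|\cos|$ has mean $2/\pi$. Integrating $\nabla u$ along the geodesic gives an upper bound, and Taylor's formula gives a lower bound:

$$0\le\frac2\pi\,\mathbb E\theta\int|\nabla u|\,d\mu-\mathbb E|u(\mathbf r')-u(\mathbf r)|\le\frac{\mathbb E\theta^2}2\int\|\nabla^2u\|\,d\mu .\tag{S8}$$

In particular,

$$S^{\rm cl}(t,s)\le\frac{2\,\ell(t,s)}{\sqrt{\pi d}}.\tag{S9}$$

For $s=0$, the chain rule over unit time steps gives

$$\|\nabla^2u(\mathbf r)\|\le C\sum_{0\le n\le t}\|D\Phi_{t,n}(\Phi_{n,0}\mathbf r)\|\,\|D\Phi_{n,0}(\mathbf r)\|^2 .$$

Bound the first factor and one copy of the second by their suprema, and integrate the remaining copy using Eq. (S7). This gives $\int\|\nabla^2u\|d\mu\le Ce^{(\lambda_{\max}+h+\eta)t}$. With Eq. (S8) and the lower bound in Eq. (S7),

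$$S^{\rm cl}(t,0)=\frac{2\,\ell(t,0)}{\sqrt{\pi N}}\Big[1+O\big(N^{-1/2}e^{(\lambda_{\max}+2\eta)t}\big)\Big].\tag{S10}$$

To transfer this to the quantum system, write $\|F\|_*^2$ for the average of $\pi^{-1}\int\|F_k\|^2k^{-2}dk$ over the three axes. The derivations of Eqs. (S5) and (S9) remain valid if the pair kernel is built with any integer $2\le n\le L^2$ in place of $d$, while $w$ is kept fixed. Choosing the narrowest such kernel, $n=\lfloor L^2\rfloor\ge L^2/2$, gives

$$\|wb(s)\|_*^2\le1.26^2\,\frac{2\,\ell(t,s)}{\sqrt{\pi n}}\le\frac{3\,\ell(t,s)}L .\tag{S11}$$

Since $O-b=(O-pb)-wb$, Eqs. (S4) and (S11) imply

$$\|O(0)-b(0)\|_*\le\mathcal E(t):=d^{-1/3}\Big[3+2\sqrt{\ell(t,0)}+2\Lambda\int_0^t\!\sqrt{\ell(t,s)}\,ds\Big].\tag{S12}$$

By Eq. (S7), $\mathcal E(t)\le CN^{-1/3}e^{(h+\eta)t/2}$. The triangle inequality and $[F]\le\|F\|$ now give

$$\Big|\sqrt{S(t)}-\sqrt{S^{\rm cl}(t,0)}\Big|\le\mathcal E(t).$$

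Together with Eq. (S9), this proves Eq. (3). In the window of Eq. (4), Eqs. (S7) and (S10) give $\mathcal E/\sqrt{S^{\rm cl}}\le CN^{-1/12+c\eta}$. Taking $\eta$ small proves Eq. (4). Equation (5) then follows from Eq. (S7).

### Histograms

As a function of $\mathbf r$, the quantum characteristic function is $O_k(0)$ with its degree-$l$ component multiplied by $\sqrt{\beta_l}$. The classical one is $b_k(0)$ with that component multiplied by $e^{-l(l+1)/2d}$. These multipliers satisfy

$$\big|\sqrt{\beta_l}-e^{-l(l+1)/2d}\big|\le w_l .$$

For $l\ge L$ this holds because both lie in $[0,1]$. For $l<L$, write $\sqrt{\beta_l}=\exp[-\sum_{i\le l}{\rm artanh}(i/d)]$ and use $0\le{\rm artanh}\,u-u\le u^3$ for $0\le u\le2^{-1/3}$. The difference is then at most $l^4/d^3\le l/d\le w_l$.

The two characteristic functions therefore differ by at most $\mathcal E+\|wb(0)\|_*\le2\mathcal E$ in the norm $\|\cdot\|_*$. By Plancherel's theorem, the axis average of the left side of Eq. (8) is half the square of this distance. It is thus at most $2\mathcal E(t)^2$, which proves Result 3.

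### Onset of chaos

Let $\Lambda>\Lambda_{\rm cr}$. For $A=0$, the energy $E=\Lambda z^2/2+\epsilon z-x$ is conserved. With $u=\Lambda z+\epsilon$, Eq. (2) gives $\dot u^2=V(u)$ and $\ddot u=V'(u)/2$, where

$$V(u)=\Lambda^2-(u-\epsilon)^2-\tfrac14(u^2-\epsilon^2-2\Lambda E)^2 .$$

Let the saddle have coordinates $u_*,x_*$ and exponent $\lambda_s>0$. At its energy, $u_*$ is a double root of $V$. For $v=u-u_*$ we get $\dot v^2=v^2(\lambda_s^2-u_*v-v^2/4)$. The two homoclinic loops are

$$v_\pm(t)=\frac{2\lambda_s^2}{u_*\pm\sqrt{u_*^2+\lambda_s^2}\,\cosh\lambda_st}.$$

Define $\alpha_\pm\in(0,\pi)$ by $\cos\alpha_\pm=\pm u_*/\sqrt{u_*^2+\lambda_s^2}$. Substitution gives

$$x-x_*=\frac{v_\pm^2+2u_*v_\pm}{2\Lambda}=\frac{2\lambda_s^2}\Lambda\,\frac{1+\cos\alpha_\pm\cosh\lambda_st}{(\cosh\lambda_st+\cos\alpha_\pm)^2}=\frac{\lambda_s^2}\Lambda\,{\rm Re}\,{\rm sech}^2\frac{\lambda_st+i\alpha_\pm}2 .$$

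The drive changes the energy at the rate $A\dot x\sin[\omega(t+t_0)]$. We integrate by parts and use $\int{\rm sech}^2(\tau/2)e^{ik\tau}d\tau=4\pi k/\sinh\pi k$. Shifting the contour by $i\alpha_\pm$ crosses no pole, so the Melnikov function is

$$M_\pm(t_0)=\int\dot x\,\sin[\omega(t+t_0)]\,dt=-\frac{4\pi\omega^2}\Lambda\,\frac{\cosh(\alpha_\pm\omega/\lambda_s)}{\sinh(\pi\omega/\lambda_s)}\,\cos\omega t_0 .$$

Its zeros are simple for every $\omega>0$. By Melnikov's theorem, simple zeros imply a transverse homoclinic orbit for all small $A\ne0$. By the Smale-Birkhoff theorem, this implies a horseshoe [23], and hence $h>0$.

To prove Eq. (6), return to $A=0$ and fix an arc of one loop away from the saddle. Consider classical pairs with $\mathbf r$ inside this loop and $\mathbf r'$ outside it, at a distance between $N^{-1/2}$ and $2N^{-1/2}$ from the arc. These pairs have probability at least a constant times $N^{-1/2}$.

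The point $\mathbf r$ never leaves its loop. The point $\mathbf r'$ travels around both loops with period $O(\ln N)$. In each period it spends a time of order one near the far end of the other loop, at a distance of order one from $\mathbf r$. For $c$ large enough, therefore,

$$\int_0^{c\ln N}W_q^{\rm cl}(t,0)^2\,dt\ge C^{-1}N^{-1/2}.$$

Without driving, $W_q(t,s)$ depends only on $t-s$. The converse of Eq. (7) then gives

$$C^{-1}N^{-1/4}(\ln N)^{-1/2}\le\big(1+\tfrac32\Lambda c\ln N\big)\max_{t\le c\ln N}W_q^{\rm qu}(t,0)+C_qN^{-q/3}.$$

The last term is negligible for $q>1$, and Eq. (6) follows.

### Single preparations

To prove Result 4, we first confine the state to a small neighborhood of the classical orbit. We then use this confinement to bound the nonlinear term of the Heisenberg equation. All times are at most $c\ln N$. The symbol $\lesssim$ means $\le$ up to a factor $CN^{\eta}$ for every $\eta>0$.

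*Tangent map.* Let $\mathbf r(t)=\Phi_{t,0}(\mathbf r_0)$. By area preservation, a unit tangent vector at $\mathbf r(s)$ equals $\sum_\pm a_\pm G(s)\mathbf v_\pm$ with $|a_\pm|\le C|G(s)\mathbf v_\mp|$. Hence $\|D\Phi_{t,s}(\mathbf r(s))\|\lesssim e^{\lambda(t-s)}$ for $s\le t$.

Let $K(t,s)$ be the propagator of Eq. (2) linearized in $\mathbb R^3$ about $\mathbf r(t)$. The radial component of a perturbation is conserved and acts as a bounded source for its tangential component. Therefore

$$\|K(t,s)\|\lesssim e^{\lambda(t-s)},\qquad e^{\lambda t}\lesssim\|G(t)\|.\tag{S13}$$

*One time step.* We use a moment estimate of the type introduced in Ref. [24]. Along any classical orbit, let $\hat\nu=N/2-\mathbf r(t)\cdot\hat{\mathbf J}$ count the atoms outside the classical spin state. It is a constant of motion for $\hat H_{\rm lin}=(\mathbf B+\Lambda z(t)\mathbf e_z)\cdot\hat{\mathbf J}$. Up to a scalar,

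$$\hat H-\hat H_{\rm lin}=\frac\Lambda d\big[\hat J_\perp-z(\hat\nu+\tfrac12)\big]^2,\qquad\hat J_\perp=(\mathbf e_z-z\mathbf r)\cdot\hat{\mathbf J}.$$

The operator $\hat J_\perp$ connects $\nu=n$ and $n+1$ with amplitude at most $\frac12\sqrt{N(n+1)}$. So $\hat H-\hat H_{\rm lin}$ changes $\nu$ by at most two, with off-diagonal amplitudes $O(n+1)$. For every integer $j\ge1$, it follows that

$$\frac d{dt}\langle(\hat\nu+1)^j\rangle\le C_j\langle(\hat\nu+1)^j\rangle .$$

Starting from a coherent state, all moments of $\hat\nu$ thus stay bounded for one time unit.

In a coherent state $|\mathbf r'\rangle$, by contrast, $\hat\nu$ is binomial with mean $N|\mathbf r'-\mathbf r(t)|^2/4$. Split the overlap of the two states at half this mean. Apply Chernoff's bound below the split and the moment bounds above it. With $\rho=N^{-1/2+\eta}$, we obtain, uniformly for $0\le t-s\le1$,

$$\langle\mathbf r'|U(t,s)|\mathbf r\rangle=O(N^{-\infty})\quad\text{if }|\mathbf r'-\Phi_{t,s}(\mathbf r)|\ge\rho ,\tag{S14}$$

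where $O(N^{-\infty})$ means smaller than every power of $1/N$.

*Confinement.* Divide $[0,t]$ at the times $s_n=\min(n,t)$, and let $\psi_n=U(s_n,0)|\mathbf r_0\rangle$. Let $\Sigma_0$ be the $\rho$-neighborhood of $\mathbf r_0$, and $\Sigma_{n+1}$ that of $\Phi_{s_{n+1},s_n}(\Sigma_n)$. The positive operators $\Pi(\Sigma)=d\int_\Sigma|\mathbf r\rangle\langle\mathbf r|\,d\mu$ obey $\Pi(\Sigma)+\Pi(\Sigma^c)=1$. Hence

$$\|\Pi(\Sigma_{n+1}^c)\psi_{n+1}\|\le\|\Pi(\Sigma_{n+1}^c)\,U(s_{n+1},s_n)\,\Pi(\Sigma_n)\psi_n\|+\|\Pi(\Sigma_n^c)\psi_n\| .$$

By Eq. (S14), the first term on the right is $O(N^{-\infty})$, and so is $\|\Pi(\Sigma_0^c)\psi_0\|$. There are $O(\ln N)$ steps, so $\psi_n=\Pi(\Sigma_n)\psi_n+O(N^{-\infty})$.

Each point of $\Sigma_n$ is the end of a chain whose deviations $\boldsymbol\xi_i$ from $\mathbf r(s_i)$ satisfy $|\boldsymbol\xi_0|\le\rho$ and

$$\boldsymbol\xi_{i+1}=K(s_{i+1},s_i)\,\boldsymbol\xi_i+O(\rho+|\boldsymbol\xi_i|^2).$$

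Put $R(t)=N^{-1/2+2\eta}e^{\lambda t}$, with $3\eta<\frac12-c\lambda$. If $|\boldsymbol\xi_i|\le R(s_i)$ for all $i<n$, summing the recursion with Eq. (S13) gives

$$|\boldsymbol\xi_n|\le CN^{\eta/2}\big(N^{-\eta}+N^{-1/2+2\eta+c\lambda}\big)R(s_n)\le R(s_n)$$

for large $N$. By induction, $\Sigma_n$ lies within $R(s_n)$ of $\mathbf r(s_n)$.

Every coherent state in $\Sigma_n$ has $\langle\hat\nu\rangle\le NR^2/4$, and $NR^2\ge N^{4\eta}$. By Chernoff's bound, the evolved state therefore lies in the subspace $\nu\le NR^2$, up to $O(N^{-\infty})$. The components of $\hat{\boldsymbol\xi}=\hat{\mathbf r}-\mathbf r(t)$ change $\nu$ by at most one, and they have norm $O(R)$ on the subspace $\nu\le NR^2+1$. Since $\eta$ is arbitrary,

$$\|\hat\xi_a\hat\xi_b\,U(t,0)|\mathbf r_0\rangle\|\lesssim e^{2\lambda t}/N.\tag{S15}$$

*Covariance.* The exact Heisenberg equation is

$$\frac{d\hat{\mathbf r}}{dt}=\mathbf B\times\hat{\mathbf r}+\frac{\Lambda N}{2d}\{\hat z,\mathbf e_z\times\hat{\mathbf r}\}.$$

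Thus $\hat{\boldsymbol\xi}$ obeys the linearization of Eq. (2), with a source consisting of terms quadratic in $\hat{\boldsymbol\xi}$ and a term of operator norm $O(1/N)$. Duhamel's formula with Eqs. (S13) and (S15) gives

$$\big\|\hat{\boldsymbol\xi}(t)|\mathbf r_0\rangle-K(t,0)\hat{\boldsymbol\xi}(0)|\mathbf r_0\rangle\big\|\lesssim e^{2\lambda t}/N.$$

In the state $|\mathbf r_0\rangle$, the operator $\hat{\boldsymbol\xi}(0)$ has mean zero, and its covariance is $1/N$ times the projector onto the tangent plane. Therefore

$$\|N\,{\rm Cov}(t)-GG^{\mathsf T}\|\lesssim N^{-1/2}e^{3\lambda t}\lesssim N^{-1/2+c\lambda}\|G\|^2,$$

which is Eq. (9).
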